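\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathbf s}
\renewcommand{\t}{\mathbf t}
\newcommand{\Y}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\hf}{\widehat{HF}}
\newcommand{\red}{HF^+_{\mathrm{red}}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Three--manifolds with weak but no strong fillings]
{Ozsv\'ath--Szab\'o invariants and three--manifolds with weak but no
strong symplectic fillings}
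\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be obtained by gluing a circle bundle over a punctured Klein bottle
to the exterior of the right--handed trefoil, so that the fiber goes to a
slope in the interval $(1,4)$. We prove that $Y$ carries no strongly
fillable contact structure, although it is irreducible, has $b_1=1$ and
carries weakly fillable ones. More generally, for every $b\geq 1$ we find
infinitely many closed, irreducible 3--manifolds with $b_1=b$ which carry no
strongly fillable contact structure with either orientation. This answers a
question of Ding, Li and Wu. The obstruction comes from a surgery exact
triangle in which one of the maps cancels out. To handle both orientations
at once we add an argument about short characteristic vectors in lattices.
\end{abstract}

\subjclass[2020]{57K33, 57R58}
\keywords{symplectic fillings, contact structures, graph manifolds,
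Ozsv\'ath--Szab\'o invariants}

\maketitle

\section{Introduction}\label{s:intro}

Let $Y$ be a closed, oriented, irreducible 3--manifold with $b_1(Y)>0$.
Gabai~\cite{Ga} proved that $Y$ has a taut foliation. Perturbing the
foliation~\cite{ET,Bo,KR} and capping off one end of the resulting
semi--filling~\cite{El2,Et}, one sees that both $Y$ and $-Y$ carry weakly
fillable contact structures.

A weakly fillable contact structure need not be strongly fillable, as
Eliashberg~\cite{El1} showed on $T^3$ and Ding and Geiges~\cite{DG} on other
torus bundles. These results concern individual contact structures: $T^3$,
for instance, also carries a Stein fillable one. There are irreducible
\emph{manifolds} with no fillable contact structure, beginning with Lisca's
example~\cite{Li} and including those of Lisca and
Stipsicz~\cite{LS1,LS2}, but they are rational homology spheres, on which
weak and strong fillability coincide~\cite{OO,El2}. Ding, Li and
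Wu~\cite[Question~1.10]{DLW} asked whether there is a closed, irreducible
3--manifold with $b_1>0$ which admits no Stein fillable contact structure,
or no strongly fillable one. We show that the answer is yes in both cases.

By a \emph{knot manifold} we mean a compact, connected, oriented,
irreducible 3--manifold $M$ whose boundary is an incompressible torus. Let
$\LL_M\subset\Q P^1$ be the set of slopes $\sigma$ for which the Dehn
filling $M(\sigma)$ is an $L$--space, and let $\LL^\circ_M$ be its interior.
For $k\geq 1$ let $S_k$ be the nonorientable surface of genus $k$ with one
boundary component, and let $Q_k\to S_k$ be the circle bundle with
orientable total space. We write
\[
\Y_k(M,\sigma)
\]
for the set of closed manifolds $M\cup Q_k$ in which the fiber of $Q_k$ is
glued to the slope $\sigma$. They are given the orientation of $M$. All
4--manifolds below are smooth, compact and oriented, and all contact
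structures are positive and cooriented. Our first result reads as follows.

\begin{thm}\label{t:main}
Let $M$ be a knot manifold, $\sigma\in\LL_M^\circ$, $k\geq 2$ and
$Y\in\Y_k(M,\sigma)$. Then $Y$ is irreducible and $b_1(Y)=k-1$. If
$M(\sigma)$ bounds no negative definite 4--manifold, then $Y$ carries no
strongly fillable contact structure.
\end{thm}

The manifold $S^3_r(T_{2,3})$ is an $L$--space for
$r\geq 1$~\cite[Proposition~4.1]{LS1}, and it bounds no negative definite
4--manifold for $0<r<4$~\cite[Theorem~2]{OSt3}. Hence we get:

\begin{cor}\label{c:trefoil}
Let $M$ be the exterior of the right--handed trefoil, let $r\in(1,4)$ be
rational and let $k\geq 2$. Then every $Y\in\Y_k(M,r)$ carries a weakly
fillable contact structure, but none which is strongly or Stein
fillable.\qed
\end{cor}

To our knowledge these are the first oriented 3--manifolds which have a weak
symplectic filling but no strong one. It is natural that they are toroidal
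and not Seifert fibered. Seifert fibered manifolds with $b_1>0$ are Stein
fillable~\cite{LL}. Nonfibered hyperbolic manifolds with $b_1>0$ have
hypertaut foliations, as Bowden and Massoni~\cite{BM} deduce
from~\cite{Ga,BF}, and are therefore strongly
fillable~\cite[Proposition~4.4]{Ma}.

With more work we remove the dependence on the orientation:

\begin{thm}\label{t:both}
For every $b\geq 1$ there are infinitely many closed, oriented, irreducible
graph manifolds $Y$ with $b_1(Y)=b$ such that neither $Y$ nor $-Y$ carries a
strongly fillable contact structure.
\end{thm}

In particular, none of these manifolds is a separating hypersurface of
contact type in a closed symplectic 4--manifold.

Our method resembles that of Lisca and Stipsicz~\cite{LS2}. They control the maps
in a surgery triangle of $L$--spaces by two observations. Conjugate
spin$^c$ structures on a cobordism cancel mod~2~\cite[Lemma~3.3]{LS2}, and a
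count of dimensions can force a whole map to
vanish~\cite[Proposition~6.1]{LS2}. They use this to show that a contact
invariant is nonzero. We apply a similar count to triangles in which one
vertex has larger first Betti number than the other two, and find that the
reduced Floer homology of that vertex is zero. (When $b_1=1$, a version of
their cancellation also gives this.) Strong fillings then behave
as if their boundary were an $L$--space, and we can finish along the lines
of~\cite[Proposition~4.1]{LS2}. The idea of testing a slope by attaching the
piece $Q_1$ is due to Boyer, Gordon and Watson~\cite{BGW} and Boyer and
Clay~\cite{BC}.

Section~\ref{s:two} collects what we need from Heegaard Floer theory. In
Section~\ref{s:three} we describe the manifolds of $\Y_k(M,\sigma)$ by
surgery, and in Section~\ref{s:four} we show that their reduced homology
vanishes. Theorem~\ref{t:main} is proved in Section~\ref{s:five}.
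Section~\ref{s:six} contains the lattice theory and the proof of
Theorem~\ref{t:both}.

\section{Background from Heegaard Floer theory}\label{s:two}

\subsection*{Floer homology and cobordisms}

We work over $\F=\Z/2\Z$. When no spin$^c$ structure is displayed, we sum
over all of them. Coefficients are never twisted. The group $\red(Y)$ is the
cokernel of the natural map $HF^\infty(Y)\to HF^+(Y)$, whose image equals
that of a high power of $U$~\cite[Section~4]{OS1}. Thus $\red(Y)=0$ exactly
when $U$ acts surjectively on $HF^+(Y)$. The exact sequence relating $\hf$
and $HF^+$ gives
\begin{equation}\label{e:hat}
\dim\hf(Y)=\dim\ker U+\dim\coker U ,
\end{equation}
where $U$ acts on $HF^+(Y)$. If $Y$ is a rational homology sphere, then
$HF^\infty(Y,\t)\cong\F[U,U^{-1}]$ for every $\t$, and $Y$ is an $L$--space
if and only if $\red(Y)=0$.

\begin{thm}[{\cite[Section~9]{OS2}, \cite[Section~3]{OS4}}]\label{t:triangle}
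Let $J$ be a null--homologous knot in a closed, oriented 3--manifold $C$,
and let $X$ be the 2--handle cobordism from $C$ to $C_{-1}(J)$. There is a
$U$--equivariant exact triangle
\[
HF^+(C)\xrightarrow{\ F\ }HF^+(C_{-1}(J))\longrightarrow HF^+(C_0(J))
\longrightarrow HF^+(C)
\]
with $F=\sum_{\s\in\Spin^c(X)}F^+_{X,\s}$, and a similar exact triangle for
$\hf$.\qed
\end{thm}

\begin{thm}[{\cite[Lemma~8.2]{OS3}, \cite[Section~9]{OS4}}]\label{t:infty}
Let $(X,\s)$ be a spin$^c$ cobordism between connected 3--manifolds.
\begin{enumerate}
\item If $b_2^+(X)>0$, then $F^\infty_{X,\s}=0$.
\item If both ends are rational homology spheres and $b_1(X)=b_2^+(X)=0$,
then $F^\infty_{X,\s}$ is an isomorphism of degree
$\frac14(c_1(\s)^2+b_2(X))$.
\end{enumerate}
If $W$ is negative definite, $b_1(W)=0$ and $Z=\del W$ is a rational
homology sphere, then for every $\s\in\Spin^c(W)$
\begin{equation}\label{e:dineq}
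d(Z,\s|_Z)-\tfrac14\bigl(c_1(\s)^2+b_2(W)\bigr)\in 2\Z_{\geq 0}.
\end{equation}
\end{thm}

\begin{thm}[\cite{Lid}]\label{t:lidman}
If the triple cup product on $H^1(Y;\Z)$ is zero, then $HF^\infty(Y,\t)$ is
free of rank $2^{b_1(Y)}$ over $\F[U,U^{-1}]$ for every torsion spin$^c$
structure $\t$.\qed
\end{thm}

\subsection*{The contact invariant of a strong filling}

A strong filling of $(Y,\xi)$ is a symplectic 4--manifold $(W,\omega)$ with
$\del W=Y$, such that near $Y$ the form $\omega$ has a primitive which
restricts to a positive contact form for $\xi$. Removing a ball from $W$
gives a cobordism $W^\circ$ from $-Y$ to $-S^3$. Let
$c^+(\xi)\in HF^+(-Y)$ be the contact invariant.

\begin{thm}[{\cite[Theorem~2.13 and Remark~2.14]{Gh}}]\label{t:fill}
If $(W,\omega)$ is a strong filling of $(Y,\xi)$ with canonical spin$^c$
structure $\s$, then $F^+_{W^\circ,\s}(c^+(\xi))\neq 0$.\qed
\end{thm}

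See the proof of~\cite[Proposition~5.1]{HW} for this formulation,
and~\cite{Ec} for an independent proof over $\F$ in monopole Floer homology.
The next statement goes back to~\cite[Section~4]{OS5}.

\begin{cor}\label{c:bplus}
If $\red(-Y)=0$, then every strong filling $W$ of a contact structure on $Y$
has $b_2^+(W)=0$.
\end{cor}

\begin{proof}
By assumption $c^+(\xi)$ comes from $HF^\infty(-Y)$. If $b_2^+(W)>0$, then
Theorem~\ref{t:infty}(1) gives $F^+_{W^\circ,\s}(c^+(\xi))=0$, which
contradicts Theorem~\ref{t:fill}.
\end{proof}

\subsection*{$L$--space slopes}

\begin{thm}[{\cite[Theorem~1.14]{HRW}}]\label{t:glue}
Let $M_1$, $M_2$ be knot manifolds and let $h\colon\del M_2\to\del M_1$ be
an orientation--reversing diffeomorphism. Then $M_1\cup_h M_2$ is an
$L$--space if and only if
$\LL^\circ_{M_1}\cup h(\LL^\circ_{M_2})=\Q P^1$.\qed
\end{thm}

The following results from repeated use of~\cite[Proposition~2.1]{OS6}; see
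also~\cite{BGW}.

\begin{lem}\label{l:arc}
Suppose that $\alpha,\beta\in\LL_M$ have distance one. Then $\LL_M$ contains
the arc from $\alpha$ to $\beta$ which avoids the rational longitude of
$M$.\qed
\end{lem}

\section{Surgery presentations}\label{s:three}

In Sections~\ref{s:three}--\ref{s:five} we fix a knot manifold $M$ and a
slope $\sigma\in\LL_M^\circ$, and we put $Z=M(\sigma)$ and
$\Y_k=\Y_k(M,\sigma)$. Every $Y\in\Y_k$ is irreducible, being a union of two
irreducible manifolds along an incompressible torus. Note also that
$\sigma\in\LL^\circ_{-M}$ and $-Y\in\Y_k(-M,\sigma)$.

Let $\widehat S_k$ be $S_k$ capped off with a disk. The bundle projection
extends to a map $\pi\colon Y\to\widehat S_k$ which sends $M$ into that
disk.

\begin{lem}\label{l:homology}
Let $k\geq 1$ and $Y\in\Y_k$. Then $\pi$ induces an isomorphism
\[
H_1(Y;\Z)/\Tors\cong H_1(\widehat S_k;\Z)/\Tors\cong\Z^{k-1},
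\]
and $|\Tors H_1(Y;\Z)|=4\,|H_1(Z;\Z)|$. The triple cup product of $Y$ is
zero.
\end{lem}

\begin{proof}
The group $H_1(Q_k)$ is generated by the fiber $f$ and by lifts
$a_1,\dots,a_k$ of the cores of the crosscaps, with the single relation
$2f=0$. The boundary of a section represents $2a$, where
$a=a_1+\dots+a_k$. If it is glued to $\tau\in H_1(\del M)$, then
\[
H_1(Y)=\bigl(H_1(M)\oplus\Z\langle a_1,\dots,a_k\rangle\bigr)\big/
\langle 2\sigma,\ \tau-2a\rangle .
\]
The subgroup $G$ generated by $H_1(M)$ and $a$ contains
$H_1(M)/\langle 2\sigma\rangle$ with index two. Since $H_1(M)$ is infinite
and $H_1(Z)=H_1(M)/\langle\sigma\rangle$ is finite, $\sigma$ has infinite
order, and so $|G|=4|H_1(Z)|$. The quotient $H_1(Y)/G$ is
$\Z^k/\langle a\rangle=H_1(\widehat S_k)/\Tors$. It follows that every class
in $H^1(Y;\Z)$ is pulled back from a surface, which gives the last claim.
\end{proof}

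The manifold $N=Q_1$ has a second Seifert fibration, over the disk with two
cone points of order two. We describe it as follows. Let $P$ be a pair of
pants with oriented boundary curves $q_0,q_1,q_2$, and let $\phi$ be the
circle factor of $P\times S^1$. Then $N$ is obtained by filling two boundary
tori of $P\times S^1$ along the slopes
\[
2q_1+\phi\qquad\text{and}\qquad\mu=2q_2-\phi .
\]
As $q_0+q_1+q_2=0$, we have $2q_0=0$ in $H_1(N)$. The fiber $f$ of $N\to S_1$
is torsion as well. The rational longitude is unique, so we may take
$q_0=f$.

\begin{lem}\label{l:base}
Every $Y\in\Y_1$ is an $L$--space.
\end{lem}

\begin{proof}
A filling of $N$ along a slope other than $f$ either has finite fundamental
group or is $\mathbb{RP}^3\#\mathbb{RP}^3$. It is therefore an
$L$--space~\cite[Proposition~2.3]{OS6}, and
$\LL_N^\circ=\Q P^1\setminus\{f\}$. Since $f$ is glued to
$\sigma\in\LL^\circ_M$, Theorem~\ref{t:glue} applies.
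\end{proof}

\begin{lem}\label{l:surgery}
Let $k\geq 2$ and $Y\in\Y_k$. There are a manifold $C\in\Y_{k-1}$ and a
null--homologous knot $J\subset C$ such that
\[
C_{-1}(J)\in\Y_{k-1}\qquad\text{and}\qquad C_0(J)\cong Y .
\]
\end{lem}

\begin{proof}
Let $B\subset S_k$ be one of the $k$ crosscaps, and identify
$\pi^{-1}(B)$ with $N$. Let $\gamma\subset N$ be the core of the solid torus
with meridian $\mu$, and let $Y^\circ$ be the exterior of $\gamma$ in $Y$.
The slopes
\[
\alpha=q_2,\qquad\beta=q_2-\phi,\qquad\mu=\alpha+\beta
\]
have pairwise distance one.

Both $\alpha$ and $\beta$ have distance one from $\phi$. Surgery on $\gamma$
with either slope therefore turns $N$ into a Seifert manifold over the disk
with one singular fiber, that is, into a solid torus. In its first homology
we have
\[
2f=-2q_1-2q_2=\phi-2q_2 ,
\]
so its meridian is $2f-\phi$ for the slope $\alpha$ and $2f+\phi$ for the
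slope $\beta$. In both cases the meridian has distance one from $f$. Hence
the circle bundle over $S_k\setminus B$ extends over the solid torus to a
circle bundle over $S_{k-1}$. This shows that $Y^\circ(\alpha)$ and
$Y^\circ(\beta)$ belong to $\Y_{k-1}$.

In $H_1(N)$ we have $\pm2[\gamma]=2q_2=\phi$. Since $f,\phi$ is a basis of
$H_1(\del N)$, the curve $\phi$ projects to $\pm\del B$. Thus $\pi(\gamma)$
is homologous to the core of $B$, up to sign. For $k\geq2$ this core is
primitive in $H_1(\widehat S_k)/\Tors$. So some closed oriented surface in
$Y$ meets $\gamma$ algebraically once, and $\mu$ is null--homologous in
$Y^\circ$.

It follows that the cores of the filling tori in $Y^\circ(\alpha)$ and
$Y^\circ(\beta)$ are null--homologous knots with Seifert longitude $\mu$. On
each of them $0$--surgery gives $Y$. Each of the two manifolds is obtained
from the other by $\pm1$--surgery on the core, and the two signs are
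opposite. We take for $(C,J)$ the pair for which the sign is negative.
\end{proof}

\section{Maps in the surgery triangle}\label{s:four}

In this section we prove that $\red(Y)=0$ for all $Y\in\Y_k$. The reason is
that the map $F$ of Theorem~\ref{t:triangle} vanishes for the knots of
Lemma~\ref{l:surgery}.

\subsection*{First Betti number one}

\begin{prop}\label{p:cancel}
Let $J\subset C$ be a null--homologous knot such that $C$ and $C_{-1}(J)$
are $L$--spaces. Then $F=0$ and $\red(C_0(J))=0$.
\end{prop}

\begin{proof}
Capping off a Seifert surface of $J$ gives a closed surface
$\Sigma\subset X$ of square $-1$, which spans $H_2(X;\Q)$. For
$\s\in\Spin^c(X)$ the integer $n(\s)=\langle c_1(\s),[\Sigma]\rangle$ is
odd. Define
\[
\s'=\s+n(\s)\PD[\Sigma].
\]
Then $n(\s')=-n(\s)$, so $\s\mapsto\s'$ is an involution without fixed
points. (When $\s|_C$ is self--conjugate, $\s'$ is the conjugate of $\s$.)
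Since $\Sigma$ lies in the interior of $X$, the structures $\s$ and $\s'$
have the same restrictions to $\del X$. Moreover,
$c_1(\s')^2=-n(\s)^2=c_1(\s)^2$.

By Theorem~\ref{t:infty}(2), the maps $F^\infty_{X,\s}$ and
$F^\infty_{X,\s'}$ are isomorphisms of equal degree between the same two
copies of $\F[U,U^{-1}]$. These have dimension at most one in each degree,
so the two maps are equal. As $C$ is an $L$--space, $HF^\infty(C)$ surjects
onto $HF^+(C)$, and therefore $F^+_{X,\s}=F^+_{X,\s'}$. Only finitely many
terms of $F$ are nonzero on a given element, and they cancel in pairs. Hence
$F=0$.

The triangle now becomes a short exact sequence of $\F[U]$--modules
\[
0\longrightarrow HF^+(C_{-1}(J))\longrightarrow HF^+(C_0(J))
\longrightarrow HF^+(C)\longrightarrow 0 .
\]
The action of $U$ is surjective on the outer terms, hence on the middle one.
\end{proof}

\begin{rem}
With twisted coefficients the terms $\s$ and $\s'$ carry different weights
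and do not cancel. The invariants of weak fillings live in the twisted
groups~\cite{OS5}, so the argument says nothing against such fillings.
\end{rem}

\subsection*{Higher Betti numbers}

When $b_1(C)$ is large, an isomorphism of $HF^\infty$ is no longer determined
by its degree. We count dimensions instead.

\begin{prop}\label{p:red}
For every $k\geq 1$ and $Y\in\Y_k$ we have $\red(Y)=0$.
\end{prop}

\begin{proof}
The case $k=1$ is Lemma~\ref{l:base}, and the case $k=2$ follows from
Lemmas~\ref{l:base} and~\ref{l:surgery} and Proposition~\ref{p:cancel}.

For general $k$, put $h=4|H_1(Z;\Z)|$. By Lemmas~\ref{l:homology}
and~\ref{l:base}, $\dim\hf(Y)=h$ for all $Y\in\Y_1$. Using
Lemma~\ref{l:surgery} and the exact triangle for $\hf$, we obtain by
induction
\[
\dim\hf(Y)\leq 2^{k-1}h\qquad\text{for all }Y\in\Y_k .
\]
On the other hand, $Y$ has $h$ torsion spin$^c$ structures by
Lemma~\ref{l:homology}. By the same lemma and Theorem~\ref{t:lidman}, for
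each of them $HF^+(Y,\t)$ contains $2^{k-1}$ summands
$\F[U,U^{-1}]/U\F[U]$. Thus $\dim\ker U\geq 2^{k-1}h$, and
Equation~\eqref{e:hat} forces $\coker U=0$.
\end{proof}

\section{Strong symplectic fillings}\label{s:five}

It remains to pass from fillings of $Y$ to fillings of $Z$.

\begin{lem}\label{l:transfer}
If $Y\in\Y_k$ bounds a 4--manifold $W$ with $b_2^+(W)=0$, then $Z$ bounds a
negative definite 4--manifold.
\end{lem}

\begin{proof}
Let $D\to S_k$ be the disk bundle associated with $Q_k$. Its total space is
orientable and $\del D=Q_k\cup V$, where $V=\del S_k\times D^2$. Attach $D$
to $W$ along $Q_k\subset\del W$, and call the result $W'$. The meridian of
$V$ is the fiber of $Q_k$, so
\[
\del W'=M\cup V=Z .
\]
By excision and Lefschetz duality,
\[
H_2(W',W;\Q)\cong H_2(D,Q_k;\Q)\cong H^2(D,V;\Q)\cong
H^2(S_k,\del S_k;\Q).
\]
The last group is zero because $S_k$ is nonorientable. Therefore
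$H_2(W;\Q)\to H_2(W';\Q)$ is onto, and $b_2^+(W')=0$. The intersection form
of $W'$ is nondegenerate, since $Z$ is a rational homology sphere. Hence it
is negative definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Irreducibility and the value of $b_1(Y)$ were established in
Section~\ref{s:three}. Suppose that $W$ is a strong filling of a contact
structure on $Y$. Proposition~\ref{p:red}, applied to
$-Y\in\Y_k(-M,\sigma)$, gives $\red(-Y)=0$. By Corollary~\ref{c:bplus} we
have $b_2^+(W)=0$. Lemma~\ref{l:transfer} then shows that $M(\sigma)$ bounds
a negative definite 4--manifold, contrary to the assumption.
\end{proof}

\section{Fillings with either orientation}\label{s:six}

To prove Theorem~\ref{t:both} we need a filling $M(\sigma)$, with
$\sigma\in\LL_M^\circ$, which bounds no definite 4--manifold of either sign.
Rational homology spheres with no definite filling were found by Golla and
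Larson~\cite{GL}, and $L$--spaces with this property by Daemi, Lidman and
Miller Eismeier~\cite{DLM}. We do not know how to present their examples as
such fillings, so we use a different one. The plan of gluing lattices and
appealing to a theorem of Elkies is taken from~\cite{OSt2,GL}.

\subsection*{Connected sums}

\begin{lem}\label{l:sum}
Let $M_1,M_2$ be knot manifolds and let $\sigma_i\in\LL^\circ_{M_i}$. There
are a knot manifold $M$ and a slope $\sigma\in\LL_M^\circ$ with
$M(\sigma)\cong M_1(\sigma_1)\#M_2(\sigma_2)$. If $M_1$ and $M_2$ are graph
manifolds, so is $M$.
\end{lem}

\begin{proof}
Glue $M_1$ and $M_2$ to two boundary tori of $P\times S^1$, matching each
$\sigma_i$ with the circle factor. Let $M$ be the result, and let $\sigma$
be the circle factor on $\del M$. Filling $P\times S^1$ along $\sigma$ gives
a connected sum of two solid tori, each with the circle factor as its
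meridian. So $M(\sigma)$ is the required connected sum, and it is an
$L$--space.

Let $\tau$ be the boundary of a section on $\del M$. For $e\in\Z$, the
filling $M(\tau+e\sigma)$ is a union $M_1\cup M_2$ in which $\sigma_1$ is
glued to $\sigma_2$. Changing $e$ by one changes the gluing by a Dehn twist
along this common slope. Choose coordinates on $\Q P^1$ in which the common
slope is $\infty$ and the twist is a unit translation. The complements of
$\LL^\circ_{M_1}$ and $\LL^\circ_{M_2}$ are then bounded subsets of $\Q$, so
they are disjoint when $|e|$ is large. By Theorem~\ref{t:glue},
$\tau+e\sigma\in\LL_M$ for all such $e$.

These slopes have distance one from $\sigma$ and converge to it from both
sides. As $\sigma$ is not the rational longitude of $M$, Lemma~\ref{l:arc}
shows that $\sigma\in\LL_M^\circ$.
\end{proof}

For a positive torus knot $T_{p,q}$, every rational slope $r\geq pq-p-q$ is
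an $L$--space slope~\cite[Proposition~4.1]{LS1}. Thus every slope
$r>pq-p-q$ is interior. This applies to the manifolds
\[
Z_1=S^3_{10}(T_{2,11})\qquad\text{and}\qquad Z_2=S^3_9(T_{3,5}).
\]
We put $Z_0=Z_1\#(-Z_2)$, so that $H_1(Z_0;\Z)\cong\Z/90\Z$.

\begin{prop}\label{p:nodef}
Neither $Z_0$ nor $-Z_0$ bounds a negative definite 4--manifold.
\end{prop}

The proof occupies the next two subsections.

\subsection*{Correction terms}

Let $K$ be a knot with symmetrized Alexander polynomial $\sum a_jT^j$ such
that $S^3_p(K)$ is an $L$--space, where $p$ is a positive integer. Put
$t_i=\sum_{j>0}ja_{i+j}$. The spin$^c$ structures on $S^3_p(K)$ can be
labelled by $\Z/p\Z$ so that
\[
d(S^3_p(K),\pm i)=\frac{(p-2i)^2}{4p}-\frac14-2t_i,
\qquad 0\leq i\leq \frac p2 ;
\]
see~\cite[Section~7]{OS4} and~\cite[Section~6]{OSt2}. For $T_{2,11}$ we have
$(t_0,\dots,t_5)=(3,2,2,1,1,0)$, and for $T_{3,5}$ we have
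$(t_0,\dots,t_4)=(2,1,1,1,0)$. This gives the following values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\ \hline
d(Z_1,\pm i)+2&-\frac74&-\frac{13}{20}&-\frac{27}{20}&\frac3{20}&
-\frac3{20}&\frac74\\
d(Z_2,\pm i)&-2&-\frac89&-\frac{14}9&-2&-\frac29&
\end{array}
\]
Correction terms add under connected sum and change sign with the
orientation. So the correction terms of $Z_0$ which lie in $\frac1{40}\Z$
are exactly the six numbers in the first row. Their negatives form the set
\[
\mathcal D=\Bigl\{\pm\frac74,\ \pm\frac3{20},\ \frac{13}{20},\
\frac{27}{20}\Bigr\},
\]
whose elements are pairwise incongruent mod $2$. Since
$-\frac{13}{20}=\frac{27}{20}-2$ and $-\frac{27}{20}=\frac{13}{20}-2$, we
conclude that
\begin{equation}\label{e:values}
\text{every correction term of $Z_0$ or $-Z_0$ in $\tfrac1{40}\Z$ belongs to
$\mathcal D-2\Z_{\geq0}$.}
\end{equation}

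From now on lattices are integral and positive definite, and we write $x^2$
for $x\cdot x$. An element $\kappa$ of the dual lattice $\Lambda^*$ is
\emph{characteristic} if $\kappa\cdot x\equiv x^2\pmod 2$ for all
$x\in\Lambda$. For a characteristic vector $\chi$ of a unimodular lattice of
rank $n$ we have $\chi^2\equiv n\pmod 8$.

\begin{lem}\label{l:lattice}
Suppose that $Z_0$ or $-Z_0$ bounds a negative definite 4--manifold. Then
there are a unimodular lattice $\Gamma$, of some rank $n$, and a vector
$v\in\Gamma$ with $v^2=10$, such that every characteristic $\chi\in\Gamma$
satisfies
\begin{equation}\label{e:bounds}
\chi^2\geq
\begin{cases}
n-8&\text{if }\chi\cdot v=0,\\
n&\text{if }0<|\chi\cdot v|<10,\\
n+16&\text{if }|\chi\cdot v|=10.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Let $W$ be such a 4--manifold. After surgery along loops we may assume that
$b_1(W)=0$. Let $\Lambda_0$ be $H_2(W;\Z)/\Tors$ with the negative of the
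intersection form. The group $\Lambda_0^*/\Lambda_0$ is a subquotient of
$H^2(\del W;\Z)$, and $90/|\Lambda_0^*/\Lambda_0|$ is the square of an
integer~\cite[Lemma~2.1]{OSt1}. So it is cyclic of order $10$ or $90$. In
the first case put $\Lambda=\Lambda_0$. In the second case choose
$g_0\in\Lambda_0^*$ generating the quotient and put
$\Lambda=\Lambda_0+\Z\cdot 30g_0$, which is integral because
$90g_0^2\in\Z$. In both cases $\Lambda^*/\Lambda\cong\Z/10\Z$.

Let $\kappa\in\Lambda^*$ be characteristic, and put
$\delta(\kappa)=\frac14(b_2(W)-\kappa^2)\in\frac1{40}\Z$. Then $\kappa$ is
also characteristic for $\Lambda_0$, so modulo torsion it is the first Chern
class of a spin$^c$ structure on $W$. By~\eqref{e:dineq}
and~\eqref{e:values},
\begin{equation}\label{e:delta}
\delta(\kappa)\in\mathcal D-2\Z_{\geq 0}.
\end{equation}

Let $g\in\Lambda^*$ generate $\Lambda^*/\Lambda$. The integer $a=10g^2$ is
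prime to $10$. Adding $2g$ to $\kappa$ if necessary, we find a
characteristic $\kappa\equiv xg\pmod\Lambda$ with $x$ prime to $5$. Then
\[
ax^2\equiv 10\kappa^2\equiv-40\,\delta(\kappa)\pmod 5 .
\]
By~\eqref{e:delta} the right--hand side is $0$ or $\pm1$ mod $5$. Hence
$a\equiv\pm1\pmod{10}$. Replacing $g$ by $3g$ if necessary, we may assume
that $a\equiv-1\pmod{10}$. Let $\Z v$ be the rank one lattice with $v^2=10$.
Then
\[
\Gamma=(\Lambda\oplus\Z v)+\Z\bigl(g+\tfrac1{10}v\bigr)
\]
is integral and contains $\Lambda\oplus\Z v$ with index $10$. So it is
unimodular, of rank $n=b_2(W)+1$.

A characteristic vector of $\Gamma$ has the form $\chi=\kappa+\frac j{10}v$,
where $\kappa\in\Lambda^*$ is characteristic and $j=\chi\cdot v$ is even.
The number
\[
\frac{n-\chi^2}{4}=\delta(\kappa)+\frac14-\frac{j^2}{40}
\]
is an even integer. This determines $\delta(\kappa)$ mod $2$,
and~\eqref{e:delta} then bounds it from above:
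\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
|j|&0&2&4&6&8&10\\ \hline
\frac14-\frac{j^2}{40}&\frac14&\frac3{20}&-\frac3{20}&-\frac{13}{20}&
-\frac{27}{20}&-\frac94\\
\delta(\kappa)\leq&\frac74&-\frac3{20}&\frac3{20}&\frac{13}{20}&
\frac{27}{20}&-\frac74\\
\frac14(n-\chi^2)\leq&2&0&0&0&0&-4
\end{array}
\]
The last row is~\eqref{e:bounds}.
\end{proof}

\subsection*{Short characteristic vectors}

Elkies~\cite{Elk1} proved that a unimodular lattice of rank $n$ other than
$\Z^n$ has a characteristic vector of norm at most $n-8$. We also need a
property of the borderline lattices, which he listed in~\cite{Elk2}. It is
an instance of Venkov's method of harmonic theta series (see~\cite{BV}), and
we include the proof.

\begin{lem}\label{l:design}
Let $L\neq0$ be a unimodular lattice of rank $m$ with no vectors of norm
one, whose shortest characteristic vectors have norm $m-8$. If all of them
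are orthogonal to some nonzero $v\in L$, then $L\cong E_8$.
\end{lem}

\begin{proof}
The polynomial $p(x)=(x\cdot v)^2-\frac{v^2}{m}x^2$ is harmonic. For $\tau$
in the upper half--plane put
\[
\Theta(\tau)=\sum_{x\in L}p(x)e^{\pi i\tau x^2},\qquad
\theta(\tau)=\sum_{l\in\Z}e^{\pi i\tau l^2}.
\]
Both functions have period $2$, and $\theta$ has no zeros. Poisson summation
gives
\[
\Theta(-1/\tau)=(\tau/i)^{m/2}\tau^2\,\Theta(\tau),\qquad
\theta(-1/\tau)=(\tau/i)^{1/2}\theta(\tau).
\]
So the holomorphic 1--form $\eta=\Theta\,\theta^{-m}d\tau$ is invariant
under the group generated by $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$.
It descends to the quotient, which is a sphere with two punctures, the cusps
$\infty$ and $1$.

A local coordinate at $\infty$ is $q=e^{\pi i\tau}$. Since $p(0)=0$ and $L$
has no vectors of norm one, $\Theta=O(q^2)$. Thus $\eta$ vanishes at
$\infty$. A local coordinate at the cusp $1$ is $u=e^{2\pi iz}$, where
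$\tau=1-1/z$. A second application of Poisson summation gives
\[
\Theta(1-1/z)=(z/i)^{m/2}z^2\sum_\chi p(\chi/2)\,e^{\pi iz\chi^2/4},\qquad
\theta(1-1/z)=(z/i)^{1/2}\sum_{l\text{ odd}}e^{\pi izl^2/4},
\]
where $\chi$ runs over the characteristic vectors of $L$. Hence, up to a
nonzero constant,
\[
\eta=\Bigl(\sum_\chi p(\chi)\,u^{(\chi^2-m)/8}\Bigr)\bigl(1+O(u)\bigr)
\frac{du}{u},
\]
which has a pole of order at most two. A nonzero meromorphic 1--form on the
sphere has degree $-2$, whereas $\eta$ would have degree at least $-1$. So
$\eta=0$.

In particular, $p(\chi)$ sums to zero over the vectors with $\chi^2=m-8$. By
assumption each of these terms equals $-v^2(m-8)/m$. Therefore $m=8$ and $0$
is characteristic, so $L$ is even and $L\cong E_8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nodef}]
Suppose not, and let $\Gamma$ and $v$ be as in Lemma~\ref{l:lattice}. We
shall find a characteristic vector $\chi$ with $\chi\cdot v=10$ and
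$\chi^2\leq n+8$, contradicting~\eqref{e:bounds}.

{\bf Case I: $\Gamma\cong\Z^n$.} Up to signs and order, the nonzero
coordinates of $v$ are
\[
(1,1,1,1,1,1,1,1,1,1),\quad(2,1,1,1,1,1,1),\quad(2,2,1,1)
\quad\text{or}\quad(3,1).
\]
In the first case let $\chi=(1,\dots,1)$. In the second case let
$\chi=(1,3,1,\dots,1)$. In the last two cases let $\chi=(3,1,\dots,1)$.

{\bf Case II: $\Gamma\not\cong\Z^n$.} Write $\Gamma=L\oplus\Z^{n-m}$, where
$L$ has rank $m>0$ and no vectors of norm one. A shortest characteristic
vector $\chi$ of $\Gamma$ has $|\chi\cdot v|\leq 10$, since otherwise one of
$\chi\pm2v$ would be shorter. By Elkies' theorem $\chi^2\leq n-8$.
So~\eqref{e:bounds} gives $\chi^2=n-8$ and $\chi\cdot v=0$.

The shortest characteristic vectors of $\Gamma$ are the sums
$\chi_L+(\pm1,\dots,\pm1)$, where $\chi_L$ is a shortest characteristic
vector of $L$. All of them are orthogonal to $v$. Varying the signs, we see
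that $v\in L$ and that every $\chi_L$ is orthogonal to $v$. Since
$\chi_L^2=m-8$, Lemma~\ref{l:design} shows that $L\cong E_8$.

Every class in $E_8/2E_8$ contains a vector of norm $0$, $2$ or
$4$~\cite[Chapter~4]{CS}, and the norm mod $4$ is constant on each class.
Hence $v\equiv e_1\pmod{2E_8}$ for a root $e_1$. The lattice vectors
$\frac12(v\pm e_1)$ are nonzero and their norms add up to $6$, so one of
them is a root. After changing the sign of $e_1$ we can write
\[
v=e_1+2e_2
\]
with $e_2$ a root, and then $v^2=10$ forces $e_1\cdot e_2=0$. The roots
orthogonal to $e_2$ form the irreducible system $E_7$, so there is a root
$e_3$ with $e_3\cdot e_2=0$ and $e_3\cdot e_1=1$. The vector $e_2+e_3$ has
norm $4$ and pairs with $v$ to give $5$. Thus
\[
\chi=2(e_2+e_3)+(1,\dots,1)
\]
is characteristic, with $\chi\cdot v=10$ and $\chi^2=16+(n-8)=n+8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:both}]
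For an integer $l\geq 2$ consider
\[
Z^{(l)}=Z_0\,\#\,S^3_l(T_{2,3})\,\#\,\bigl(-S^3_l(T_{2,3})\bigr).
\]
The sum of the last two summands bounds a rational homology ball, so
$Z^{(l)}$ is rationally homology cobordant to $Z_0$. By
Proposition~\ref{p:nodef}, neither $Z^{(l)}$ nor $-Z^{(l)}$ bounds a
negative definite 4--manifold.

Each of $Z_1$, $-Z_2$ and $\pm S^3_l(T_{2,3})$ is a filling of a torus knot
exterior along an interior $L$--space slope. Applying Lemma~\ref{l:sum}
three times, we get a graph knot manifold $M_l$ and a slope
$\sigma_l\in\LL^\circ_{M_l}$ with $M_l(\sigma_l)\cong Z^{(l)}$. Choose any
$Y_l\in\Y_{b+1}(M_l,\sigma_l)$. It is an irreducible graph manifold with
$b_1(Y_l)=b$. Theorem~\ref{t:main}, applied to $M_l$ and to $-M_l$, shows
that neither $Y_l$ nor $-Y_l$ carries a strongly fillable contact structure.
Finally, $|\Tors H_1(Y_l;\Z)|=360\,l^2$ by Lemma~\ref{l:homology}, so the
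manifolds $Y_l$ are pairwise distinct.
\end{proof}

\end{document}
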